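\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{float}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\CSol}{\mathcal{S}ol}
\newcommand{\wSL}{\widetilde{SL}}
\newcommand{\wrho}{\widetilde{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\pp}{(+,+)}
\newcommand{\pmi}{(+,-)}
\newcommand{\mip}{(-,+)}
\newcommand{\mm}{(-,-)}

\begin{document}

\baselineskip=16pt

\title[$K$-type formulas for the Heisenberg ultrahyperbolic operator]
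{A short proof of the $K$-type formulas for the Heisenberg
ultrahyperbolic operator $\square_s$ for $\wSL(3,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kubo and {\O}rsted determined all $K$-types of the solution spaces of the
Heisenberg ultrahyperbolic equation $\square_sf=0$ for $\wSL(3,\R)$.
We give a short and self-contained proof of their theorem.
On each $K$-type the equation is a two-term recurrence.
A symmetry reduces the problem to $\operatorname{Re}s\geq 0$, and in this
half-plane the recurrence can be solved from the middle weights outwards
without any division by zero. The classification then depends only on a
parity and on the vanishing of one product of linear factors.
No special functions are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

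An invariant differential equation on a flag manifold of a reductive Lie
group $G$ cuts out a subrepresentation of an induced representation.
A maximal compact subgroup $K$ acts transitively on the flag manifold, so
Fourier analysis on $K$ converts the equation into a family of finite
linear systems, one for each irreducible representation of $K$.
To find the $K$-types of the subrepresentation one has to solve all of
these systems, including at the parameters where their ranks drop.

The purpose of this paper is to do so, by elementary means, for the
Heisenberg ultrahyperbolic equation for $\wSL(3,\R)$. This gives a simpler
proof of the main theorem of Kubo and {\O}rsted \cite{KuOr25}.
We first recall the operator and the theorem, and then explain the method.

\subsection{Heisenberg ultrahyperbolic operator $\square_s$}

Let $G=\wSL(3,\R)$ be the universal (two-fold) cover of $SL(3,\R)$.
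Let $K\simeq SU(2)$ be the preimage of $SO(3)$, and let $B=MAN$ be the
preimage of the upper triangular subgroup.
With $E_{ij}$ the matrix units, put $X:=E_{21}$, $Y:=E_{32}$, and
\begin{equation}\label{eqn:Ds}
D_s:=(XY+YX)+s[X,Y]=(1+s)XY+(1-s)YX \qquad (s\in\C),
\end{equation}
an element of the enveloping algebra of $\mathfrak{sl}(3,\C)$.
The \emph{Heisenberg ultrahyperbolic operator}, introduced by Kable
\cite{Kable12}, is $\square_s:=R(D_s)$, where $R$ denotes differentiation
on the right.

The group $M$ is a quaternion group of order $8$. Its set $\Irr(M)$ of
irreducible representations consists of four characters $(\pm,\pm)$ and a
two-dimensional representation $\HH$. For $\sigma\in\Irr(M)$ we denote by
$\CSol(s;\sigma)$ the kernel of $\square_s$ in the smooth principal series
representation $I(\sigma,-\wrho(s))$, and by $\CSol(s;\sigma)_K$ its
subspace of $K$-finite vectors. The characters and the principal series are
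defined in Section \ref{subsec:notation}.

\subsection{$K$-type formulas}

We write $(n/2)$ for the irreducible representation of $K$ of dimension
$n+1$. For an integer $s$, we set
\begin{equation}\label{eqn:sigmas}
\sigma_s:=
\begin{cases}
\mip & \text{if $s\in 1+4\Z$},\\
\pmi & \text{if $s\in 3+4\Z$},\\
\HH & \text{if $s\in 2\Z$}.
\end{cases}
\end{equation}

\begin{thm}[{Kubo--{\O}rsted \cite[Thm.\ 1.7]{KuOr25}}]\label{thm:main}
For $\sigma\in\Irr(M)$ and $s\in\C$, we have $\CSol(s;\sigma)\neq\{0\}$
if and only if either $\sigma\in\{\pp,\mm\}$, or $s\in\Z$ and
$\sigma=\sigma_s$. In these cases the $K$-types are
\begin{alignat*}{2}
\CSol(s;\pp)_K&\simeq\bigoplus_{\ell\geq 0}\,(2\ell)
&\qquad&\textnormal{for $s\in\C$},\\
\CSol(s;\mm)_K&\simeq\bigoplus_{\ell\geq 0}\,(1+2\ell)
&&\textnormal{for $s\in\C$},\\
\CSol(s;\sigma_s)_K&\simeq\bigoplus_{\ell\geq 0}\,\big((|s|+1)/2+2\ell\big)
&&\textnormal{for $s\in\Z$}.
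\end{alignat*}
\end{thm}

In \cite{KuOr25} the symbol $\CSol(s;\sigma)$ refers to the parameter
$\bar{s}$ rather than $s$. This makes no difference, since the statement is
invariant under complex conjugation of $s$.

Let us comment on earlier work.
First, for the linear group, Kable \cite{Kable12} found the dimensions of
the solution spaces of the finite systems by factoring tridiagonal
determinants. Secondly, the case $s=0$ of Theorem \ref{thm:main} was
obtained in \cite{KuOr19}, and the case $\sigma=\HH$ was obtained by Tamori
(see \cite[Sect.\ 6]{Tamori23}). Both use hypergeometric polynomials, as
does the proof of the full theorem in \cite{KuOr25}.
Lastly, van Haastrecht \cite{vH26} has recently located the solution spaces
for the linear groups $SL(m,\R)$ within a general analysis of the
representations induced from the Heisenberg parabolic subgroup, based on
spherical functions and $c$-functions.

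\subsection{A two-term recurrence}\label{subsec:method}

The multiplicity of $(n/2)$ in $\CSol(s;\sigma)_K$ equals the multiplicity
of $\sigma$ in the kernel $\Sol(s;n)$ of a certain operator on $(n/2)$.
In a suitable weight basis, this kernel is given by
\begin{equation*}
\alpha(j)\,c_{j+2}=\alpha(-j)\,c_{j-2},
\qquad \alpha(j)=(n+2+j)(s+1+j),
\end{equation*}
for $j=-n,-n+2,\ldots,n$, with the boundary condition $c_{\pm(n+2)}=0$.

This recurrence is the coefficient form of the hypergeometric equation of
\cite[Sect.\ 5]{KuOr25}. Solving that equation by power series amounts to
running the recurrence from one end of the weight string to the other.
On the way one divides by numbers $\alpha(j)$ which may vanish. The
resulting degenerations have to be treated separately, and the action of
$M$ has to be computed in each of them. We proceed in two steps instead.
\begin{enumerate}
\item[] Step 1: Use the symmetry $s\leftrightarrow -s$ to assume
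$\operatorname{Re}s\geq 0$.
\item[] Step 2: Run the recurrence from the middle to both ends.
\end{enumerate}
Then one divides only by $\alpha(j)$ with $j\geq 0$, which is never zero.
Moreover, the solutions come out adapted to the reflection $j\mapsto -j$,
so the action of $M$ is visible at once.
Table \ref{table:comparison} compares the two arguments.

\begin{table}[H]
\caption{Two ways of determining $\Sol(s;n)$}\label{table:comparison}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c}
\hline
 & \cite[Sect.\ 5]{KuOr25} & this paper\\
\hline
starting point & an extreme weight & the middle weights\\
\hline
solutions & two ${}_2F_1$'s and their combinations & two finite sequences\\
\hline
cases & $n$ mod $4$, eight exceptional sets of $s$ & $n$ mod $2$, one product\\
\hline
\end{tabular}
\end{table}

Several ingredients are borrowed. The reduction to $K$ is due to Kable
\cite{Kable11} and Kubo--{\O}rsted \cite{KuOr19}; we include a direct proof.
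The choice of the weight basis is that of \cite{KuOr25}, where it is
credited to Tamori. Sorting weight vectors by residues modulo $4$ and by the
reflection is a classical device in the theory of the asymmetric top
\cite{Wang29}. Our contribution is the combination of Steps 1 and 2.
Beyond the basic structure theory of $G$ and the representations of $SU(2)$
and $M$, we quote only the Peter--Weyl theorem.
The results of \cite{KuOr25} on Heun functions and tridiagonal determinants
are neither used nor reproved.

\subsection{Organization}

Section \ref{sec:PW} fixes the notation and reduces the problem to the
spaces $\Sol(s;n)$. In Section \ref{sec:Sol} we determine these spaces as
representations of $M$ (Theorem \ref{thm:Sol}) and deduce
Theorem \ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Peter--Weyl theorem for the solution space}\label{sec:PW}

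In this section we pass from the equation $\square_sf=0$ on $G$ to linear
algebra on the irreducible representations of $K$. The outcome is
Proposition \ref{prop:PW}.

\subsection{Notation and normalizations}\label{subsec:notation}

Put
\begin{gather*}
X':=E_{12},\qquad Y':=E_{23},\qquad
H_1:=E_{11}-E_{22},\qquad H_2:=E_{22}-E_{33},\\
X^\flat:=X-X',\qquad Y^\flat:=Y-Y'.
\end{gather*}
The group $M$ is generated by $m_X:=\exp(\pi X^\flat)$ and
$m_Y:=\exp(\pi Y^\flat)$, which lie over $\mathrm{diag}(-1,-1,1)$ and
$\mathrm{diag}(1,-1,-1)$, respectively. The character $(\eps,\eps')$ sends
$m_X$ to $\eps 1$ and $m_Y$ to $\eps'1$. This agrees with the labelling in
\cite[Sect.\ 3.4]{KuOr25}. The element $m_Y^2$ acts by $1$ in the four
characters and by $-1$ in $\HH$.

Let $\eps_1,\eps_2,\eps_3$ be the diagonal coordinates. Set
$\rho:=\eps_1-\eps_3$ and
$\wrho(s):=\frac12(\eps_1-\eps_3)-\frac{s}{2}(\eps_1+\eps_3)$.
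The weight $\mu_s:=\wrho(s)-\rho$ satisfies
\begin{equation}\label{eqn:mu}
2\mu_s(H_1)=-(1+s),\qquad 2\mu_s(H_2)=-(1-s).
\end{equation}
For $(\sigma,W)\in\Irr(M)$, the normalized induced representation
$I(\sigma,-\wrho(s))$ is the space of smooth, right $N$-invariant functions
$f\colon G\to W$ such that
\begin{equation*}
f(gma)=a^{\mu_s}\sigma(m)^{-1}f(g)\qquad(g\in G,\ m\in M,\ a\in A),
\end{equation*}
with $G$ acting by left translation. Since $G=KAN$, restriction to $K$
identifies it with
\begin{equation}\label{eqn:compact}
\{f\in C^\infty(K,W): f(km)=\sigma(m)^{-1}f(k)
\text{ for all $k\in K$, $m\in M$}\}.
\end{equation}

\subsection{The compact model of $D_s$}

Following \cite{KuOr25}, we put
\begin{equation*}
D_s^\flat:=(1+s)X^\flat Y^\flat+(1-s)Y^\flat X^\flat .
\end{equation*}

\begin{lem}\label{lem:compact}
Let $f\in I(\sigma,-\wrho(s))$. Then $\square_sf=0$ if and only if
$R(D_s^\flat)(f|_K)=0$.
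\end{lem}

\begin{proof}
We have $R(X')f=R(Y')f=0$ and $[X',Y]=[Y',X]=0$. Hence
$R(X^\flat Y^\flat)f=R(XY)f$ and $R(Y^\flat X^\flat)f=R(YX)f$, so that
$\square_sf=R(D_s^\flat)f$. It remains to see that $\square_sf$ is
determined by its restriction to $K$. From $[X',X]=H_1$, $[Y',Y]=H_2$,
$[H_1,Y]=Y$, and $[H_2,X]=X$ we get
\begin{equation*}
[X',D_s]=Y(2H_1+1+s),\qquad [Y',D_s]=X(2H_2+1-s).
\end{equation*}
By \eqref{eqn:mu}, both $R(X')$ and $R(Y')$ therefore annihilate
$\square_sf$. As $X'$ and $Y'$ generate the Lie algebra of $N$, the function
$\square_sf$ is right $N$-invariant. Since $D_s$ has weight $-\rho$, we also
have $(\square_sf)(ga)=a^{\mu_s-\rho}(\square_sf)(g)$ for $a\in A$.
The claim follows from $G=KAN$.
\end{proof}

\subsection{Multiplicities of $K$-types}

Let $(\pi_n,V_n)$ be a model of $(n/2)$, and define
\begin{equation*}
\Sol(s;n):=\{v\in V_n: D_s^\flat v=0\}.
\end{equation*}
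The group $M$ acts on $X^\flat$ and $Y^\flat$ by signs. Thus it acts on
$D_s^\flat$ by a sign and preserves $\Sol(s;n)$.

\begin{prop}\label{prop:PW}
The multiplicity of $(n/2)$ in $\CSol(s;\sigma)_K$ equals the multiplicity
of $\sigma$ in $\Sol(s;n)$. Moreover, $\CSol(s;\sigma)\neq\{0\}$ if and only
if $\CSol(s;\sigma)_K\neq\{0\}$.
\end{prop}

\begin{proof}
By the Peter--Weyl theorem, the space of $K$-finite vectors in
$C^\infty(K,W)$ is $\bigoplus_{n}V_n^*\otimes\Hom(W^*,V_n)$, where
$\xi\otimes\phi$ stands for the function
\begin{equation*}
k\longmapsto\xi\circ\pi_n(k)\circ\phi\in W^{**}=W .
\end{equation*}
The condition in \eqref{eqn:compact} cuts $\Hom$ down to $\Hom_M$, and
$R(D_s^\flat)$ sends $\xi\otimes\phi$ to $\xi\otimes(D_s^\flat\circ\phi)$.
Lemma \ref{lem:compact} thus gives
\begin{equation*}
\CSol(s;\sigma)_K\simeq\bigoplus_{n\geq 0}V_n^*\otimes\Hom_M(W^*,\Sol(s;n)).
\end{equation*}
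All irreducible representations of $K$ and of $M$ are self-dual, which
proves the first assertion. The second holds because $\CSol(s;\sigma)$ is a
closed $K$-invariant subspace of \eqref{eqn:compact}, so that its $K$-finite
vectors are dense in it.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The space $\Sol(s;n)$ of $K$-type solutions}\label{sec:Sol}

We now carry out the two steps of Section \ref{subsec:method}.
The $M$-representation $\Sol(s;n)$ is described in Theorem \ref{thm:Sol},
and Theorem \ref{thm:main} is read off from it at the end of the section.

\subsection{The symmetry $s\leftrightarrow -s$}

\begin{lem}\label{lem:sym}
The $M$-representation $\Sol(-s;n)$ is obtained from $\Sol(s;n)$ by
exchanging the constituents $\pmi$ and $\mip$ and keeping the others.
\end{lem}

\begin{proof}
Let $w\in K$ lie over $E_{13}-E_{22}+E_{31}\in SO(3)$. Then $\Ad(w)$
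exchanges $X^\flat$ and $Y^\flat$. Hence $\pi_n(w)$ maps $\Sol(s;n)$ onto
$\Sol(-s;n)$, and conjugation by $w$ exchanges $m_X$ and $m_Y$.
\end{proof}

\subsection{The recurrence}

Identify $K$ with $SU(2)$ by
\begin{equation*}
X^\flat\longmapsto\frac{\ii}{2}\begin{pmatrix}0&1\\1&0\end{pmatrix},
\qquad
Y^\flat\longmapsto\frac{\ii}{2}\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation*}
This is legitimate, since on both sides the two elements $x,y$ and their
bracket $z=[x,y]$ form a basis of the Lie algebra with $[y,z]=x$ and
$[z,x]=y$. Take $V_n=S^n(\C^2)$. If $z_1,z_2$ is the standard basis of
$\C^2$, then $V_n$ has the basis
\begin{equation*}
e_j:=z_1^{(n+j)/2}z_2^{(n-j)/2}\qquad(j=-n,-n+2,\ldots,n).
\end{equation*}
With the convention $e_{\pm(n+2)}=0$, we have
\begin{gather}
X^\flat e_j=\tfrac{\ii}{4}\big((n-j)e_{j+2}+(n+j)e_{j-2}\big),
\qquad
Y^\flat e_j=\tfrac{\ii}{2}\,j\,e_j,\label{eqn:XYaction}\\
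m_Xe_j=(\ii)^n e_{-j},
\qquad
m_Ye_j=(\ii)^je_j.\label{eqn:Maction}
\end{gather}

\begin{lem}\label{lem:rec}
Put $\alpha(j):=(n+2+j)(s+1+j)$. A vector $\sum_jc_je_j\in V_n$ lies in
$\Sol(s;n)$ if and only if
\begin{equation}\label{eqn:rec}
\alpha(j)\,c_{j+2}=\alpha(-j)\,c_{j-2}\qquad(j=-n,-n+2,\ldots,n),
\end{equation}
where $c_{n+2}=c_{-n-2}=0$.
\end{lem}

\begin{proof}
By \eqref{eqn:XYaction},
\begin{equation*}
4D_s^\flat e_j=(n-j)(s-1-j)\,e_{j+2}-(n+j)(s-1+j)\,e_{j-2}.
\end{equation*}
So the coefficient of $e_j$ in $4D_s^\flat\sum_lc_le_l$ is
$\alpha(-j)c_{j-2}-\alpha(j)c_{j+2}$.
\end{proof}

\subsection{The classification of $\Sol(s;n)$}

Recall $\sigma_s$ from \eqref{eqn:sigmas}.

\begin{thm}\label{thm:Sol}
Let $s\in\C$ and $n\in\Z_{\geq0}$. The $M$-representation $\Sol(s;n)$ is
multiplicity-free, and its constituents are exactly the following:
\begin{enumerate}
\item[\textnormal{(1)}] $\pp$, if $n\in 4\Z_{\geq 0}$;
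\item[\textnormal{(2)}] $\mm$, if $n\in 2+4\Z_{\geq 0}$;
\item[\textnormal{(3)}] $\sigma_s$, if $s\in\Z$ and
$n\in|s|+1+4\Z_{\geq 0}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:sym} and \eqref{eqn:sigmas}, the statements for $s$ and
$-s$ are equivalent. We may therefore assume $\operatorname{Re}s\geq 0$.
Then $\alpha(j)\neq 0$ for all $j\geq 0$, and \eqref{eqn:rec} can be
rewritten as
\begin{equation}\label{eqn:outward}
c_{\pm(j+2)}=\frac{\alpha(-j)}{\alpha(j)}\,c_{\pm(j-2)}
\qquad(0\leq j\leq n,\ \ j\equiv n\Mod 2).
\end{equation}

We first solve \eqref{eqn:outward} with $c_{\pm(n+2)}$ regarded as two more
unknowns. The equations with $j>0$ express each $c_l$ with $|l|\geq 3$,
exactly once, through an entry whose index is smaller in absolute value.
The equation with $j=0$, present only for $n$ even, says that $c_2=c_{-2}$.
So the free data are $c_1$ and $c_{-1}$ for $n$ odd, and $c_0$ and
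$c_2=c_{-2}$ for $n$ even. Each equation involves only one residue class of
indices modulo $4$. The solutions thus have a basis $p,q$, where
\begin{equation*}
\text{$p$ is supported on $j\equiv n\Mod 4$},\qquad
\text{$q$ is supported on $j\equiv n+2\Mod 4$},
\end{equation*}
and each equals $1$ at the indices $|j|\leq 2$ of its class.
The reflection $j\mapsto -j$ preserves both the system and this
normalization. Hence
\begin{equation}\label{eqn:reflect}
p_{-j}=p_j,\ \ q_{-j}=q_j\quad\text{($n$ even)},
\qquad\qquad
p_{-j}=q_j\quad\text{($n$ odd)}.
\end{equation}

Next we impose $c_{\pm(n+2)}=0$. We have $p_{n+2}=0$, and
\eqref{eqn:outward} gives
\begin{equation*}
q_{n+2}=\prod_{\substack{0<j\leq n\\ j\equiv n\Mod 4}}
\frac{(n+2-j)(s+1-j)}{(n+2+j)(s+1+j)}.
\end{equation*}
Since $\operatorname{Re}(s+1)>0$, this product vanishes if and only if
\begin{equation}\label{eqn:cond}
n\in s+1+4\Z_{\geq 0}.
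\end{equation}
Condition \eqref{eqn:cond} forces $s\in\Z_{\geq 0}$, so it is the condition
in (3). By \eqref{eqn:reflect}, the boundary values $(c_{n+2},c_{-n-2})$ of
$c=ap+bq$ are $q_{n+2}\cdot(b,b)$ for $n$ even and $q_{n+2}\cdot(b,a)$ for
$n$ odd. Identifying sequences with vectors as in Lemma \ref{lem:rec},
we conclude that
\begin{equation*}
\Sol(s;n)=
\begin{cases}
\C p\oplus\C q & \text{if \eqref{eqn:cond} holds},\\
\C p & \text{if \eqref{eqn:cond} fails and $n$ is even},\\
\{0\} & \text{if \eqref{eqn:cond} fails and $n$ is odd}.
\end{cases}
\end{equation*}

Finally we read off the action of $M$ from \eqref{eqn:Maction} and
\eqref{eqn:reflect}. Let $n$ be even and put $\eps:=(\ii)^n=\pm1$.
Then $\C p\simeq(\eps,\eps)$, which gives (1) and (2).
If \eqref{eqn:cond} holds, then $\C q\simeq(\eps,-\eps)$. This is $\sigma_s$,
because $s\equiv n-1\Mod 4$.
Now let $n$ be odd and assume \eqref{eqn:cond}, so that $s$ is even.
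Then $m_Y^2$ acts by $-1$ on the two-dimensional space $\Sol(s;n)$, which is
therefore $\HH=\sigma_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:PW} and Theorem \ref{thm:Sol}, the $K$-type $(n/2)$
occurs in $\CSol(s;\sigma)_K$ at most once. It occurs precisely when, for
some $\ell\in\Z_{\geq0}$, we have $\sigma=\pp$ and $n=4\ell$, or
$\sigma=\mm$ and $n=2+4\ell$, or $s\in\Z$, $\sigma=\sigma_s$, and
$n=|s|+1+4\ell$. These are the three formulas. For all other pairs
$(\sigma,s)$ we get $\CSol(s;\sigma)_K=\{0\}$, and hence
$\CSol(s;\sigma)=\{0\}$ by Proposition \ref{prop:PW}.
\end{proof}

\begin{rem}
Theorem \ref{thm:Sol} agrees with the case-by-case list in
\cite[Sect.\ 5.2]{KuOr25}. When comparing it with
\cite[Sect.\ 5.3]{KuOr25}, one should add the congruence
$n\equiv|s|+1\Mod 4$ to the definition of the set $I(\HH)$ given there.
The $K$-type formulas of that paper are not affected.
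\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
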